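\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\mub}{\overline{\mu}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Transcendence modulo $p$\\ of modular $p$-adic $L$-functions\\
(with an application to supersingular elliptic curves)}
\author{Claude}
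\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a $p$-ordinary eigenform of weight at least two, and let
$\mu$ be the even or the odd part of its Mazur--Swinnerton-Dyer
measure, scaled so that its reduction modulo $p$ is not zero. We ask
whether this reduction comes from an algebraic function, as it does
for the Kubota--Leopoldt measures, and we show that it never does.
The obstruction is an entropy, which vanishes for algebraic functions
and is positive for $\mu$ because $\SL_2(\Z[1/p])$ is boundedly
generated. For $p=2$ and $p=3$, it follows that the reduction of the
$p$-adic $L$-function of $f$ is transcendental, even after
multiplication by any $p$-adic power of $1+T$, and that it is not the
$\Gamma$-transform of an algebraic function. For $p\geq 5$ the same
holds for at least one branch of each parity. The method also applies
to the signed $p$-adic $L$-functions of elliptic curves with $a_p=0$.
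\end{abstract}

\section{Introduction}

Let $p$ be a prime, and let $\cO$ be the ring of integers of a finite
extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F$.
A measure on $\Z_p$ with values in $\F$ is a finitely additive
function $\nu$ on the compact open subsets. Its transform is
$$
\int_{\Z_p}(1+T)^x\,d\nu(x)\in\F[[T]]\,.
$$
Every power series is the transform of exactly one measure, and we
pass freely from one to the other. A series is called {\it algebraic}
or {\it transcendental} when it is so over $\F(T)$.

Put $q=p$ if $p$ is odd and $q=4$ if $p=2$. Let $\Delta$ be the group
of roots of unity in $\Z_p$, and fix a topological generator $\gamma$
of $1+q\Z_p$. We write each $x\in\Z_p^*$ as
$x=\omega(x)\gamma^{\ell(x)}$, with $\omega(x)\in\Delta$ and
$\ell(x)\in\Z_p$. The {\it $\Gamma$-transforms} of $\nu$ are the series
$$
\int_{\Z_p^*}\omega(x)^i(1+T)^{\ell(x)}\,d\nu(x)\,,\qquad
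i\bmod|\Delta|\,.
$$

Up to regularizing factors, the Kubota--Leopoldt $p$-adic
$L$-functions are $\Gamma$-transforms of rational functions. This is
the basis of Sinnott's proof \cite{sinnott84} of the theorem of
Ferrero and Washington \cite{fw}, and of the finer study of these
series begun in \cite{sinnott87}. Angl\`es \cite{angles} proved that
their reductions are not quotients of linear combinations of $p$-adic
powers of $1+T$, and Sun \cite{sun} deduced their transcendence from a
conjecture on normal numbers.

For the $p$-adic $L$-functions of modular forms \cite{msd,mtt},
attention has centred on whether the reduction is non-zero, which for
elliptic curves is the subject of a conjecture of Greenberg
\cite{greenberg}. Kim and Sun \cite{kimsun} approached it through the
part of the homology generated by modular symbols with $p$-power
denominators. Recent preprints treat all but finitely many primes for
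a given curve \cite{almostall}, and the Eisenstein primes
\cite{linyin}. These results do not describe what kind of function the
reduction is. As far as we know, it has remained undecided whether it
can be algebraic up to a power of $1+T$, or the $\Gamma$-transform of
an algebraic series, as an argument like Sinnott's would require.
These are the questions that concern us here.

The power of $1+T$ has to be allowed for. If $L$ is the $p$-adic
$L$-function of an elliptic curve of conductor $N$ or $Np$, with
$p\nmid N$, then
\begin{equation}\label{fe}
L(T)=\pm(1+T)^{-\ell(N)}L\big((1+T)^{-1}-1\big)\,.
\end{equation}
By \cite{mfvdp}, the series $(1+T)^c$ is algebraic only for rational
$c$. Hence a non-zero reduction of $L$ is transcendental whenever
$\ell(N)$ is irrational. This reason is superficial: it depends on
$\gamma$, and it disappears when $L$ is made symmetric.

We use instead an invariant which ignores such changes. For
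$a\in\Z_p$ and $n,k\geq0$, the vector
$$
\big(\nu(a+p^nt+p^{n+k}\Z_p)\big)_{t\in\Z/p^k\Z}
$$
will be called the {\it block} of $\nu$ at $a$, of depth $n$ and
length $p^k$. Let $b_\nu(k)$ be the number of distinct blocks of
length $p^k$, as $a$ and $n$ vary. The {\it entropy} of $\nu$, or of
its transform, is
$$
\ent(\nu)=\lim_{k\to\infty}p^{-k}\log b_\nu(k)\,.
$$
Section~2 shows that this limit exists and, with the help of
Christol's theorem, establishes the following

\begin{theorem}\label{zero}
The series of entropy zero form an $\F$-subspace of $\F[[T]]$ which
\begin{itemize}
\item[(i)] contains all the algebraic series;
\item[(ii)] is stable under $G(T)\mapsto(1+T)^c\,G((1+T)^d-1)$, for
all $c,d\in\Z_p$ with $d\neq0$;
\item[(iii)] is stable under the $\Gamma$-transforms.
\end{itemize}
\end{theorem}

In particular, the reductions of the regularized Kubota--Leopoldt
series have entropy zero. Section~3 shows that modular symbols behave
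in the opposite way. Let $m\geq0$ and $A=\cO/\varpi^{m+1}$, and let
$M=Np^e$ with $p\nmid N$ and $e\geq1$. By a {\it symbol} of level $M$
we mean a function $\varphi\colon\PP^1(\Q)\to A$ with
$\varphi(\infty)=0$ such that, for some character
$\varepsilon\colon(\Z/M\Z)^*\to A^*$,
\begin{equation}\label{symbol}
\varphi(gx)-\varphi(gy)=\varepsilon(d)\,\big(\varphi(x)-\varphi(y)\big)
\end{equation}
for all $g=\mat abcd\in\Gamma_0(M)$ and $x,y\in\PP^1(\Q)$. It
satisfies $\varphi(x+1)=\varphi(x)$. We call $\varphi$
{\it admissible} if its values on $\Z[1/p]\setminus\Z$ lie in
$\varpi^mA$ and are not all zero, and if one of the relations
$$
\text{(O)}\quad\sum_{l=0}^{p-1}\varphi\Big(\frac{x+l}{p}\Big)=\alpha\,\varphi(x)\,,
\qquad\quad
\text{(S)}\quad\sum_{l=0}^{p-1}\varphi\Big(\frac{x+l}{p}\Big)=-\varphi(px)
$$
holds for all $x\in\Q$, where $\alpha\in A^*$. For $x\in\PP^1(\Q)$ and
$k\geq 0$, set
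$$
W_k(x)=\Big(\varphi\Big(\frac{x+j}{p^k}\Big)\Big)_{j\in\Z/p^k\Z}\,,
$$
and let $b_\varphi(k)$ be the number of distinct vectors $W_k(x)$ with
$x\in\Z[1/p]$.

\begin{theorem}\label{symbols}
There is a constant $\kappa>0$, depending only on $N$ and $p$, such
that every admissible symbol $\varphi$ of level $Np^e$ satisfies
$b_\varphi(k)\geq\exp(\kappa p^k)$ for all $k\geq0$.
\end{theorem}

In Section~4 we turn to $L$-functions. Fix embeddings of
$\overline\Q$ in $\C$ and in $\overline\Q_p$. Let $f$ be a cuspidal
eigenform of weight $w\geq2$ and any Nebentypus, whose level is $N$
times a positive power of $p$. We assume that $f$ is a newform or a
$p$-stabilized newform, that its $U_p$-eigenvalue $\alpha$ is a
$p$-adic unit, and that $\cO$ contains its Fourier coefficients. For
instance, $f$ may come from an elliptic curve over $\Q$ with good
ordinary or multiplicative reduction at $p$.

Fix a sign $\pm$, and let $\mu$ be the part of that sign of the
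Mazur--Swinnerton-Dyer measure of $f$ on $\Z_p^*$. We scale $\mu$ so
that it takes values in $\cO$ and its reduction $\mub$ modulo $\varpi$
is not zero. The {\it branches} of the $p$-adic $L$-function are
$$
L_i(T)=\frac12\int_{\Z_p^*}\omega(x)^i(1+T)^{\ell(x)}\,d\mu(x)\in\cO[[T]]\,,
$$
where $i$ runs over the classes modulo $|\Delta|$ such that $(-1)^i$
is the chosen sign. Let $\Lb_i$ be their reductions. Let
$R\subset\F[[T]]$ be the ring generated over $\F$ by the series
$(1+T)^{\ell(r)}$ with $r\in\Q\cap\Z_p^*$; it contains the reductions
of the Euler factors. The main result is

\begin{theorem}\label{main}
For every such $f$ and each sign, the following hold:
\begin{itemize}
\item[(i)] one has $\ent(\mub)\geq\kappa$. In particular, the
transform of $\mub$ is transcendental;
\item[(ii)] there is a branch $i$ such that $P\,\Lb_i$ has positive
entropy for all non-zero $P\in R$. In particular, for all such $P$ and
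all $c\in\Z_p$, the series $(1+T)^cP\,\Lb_i$ is transcendental and is
not a $\Gamma$-transform of an algebraic series.
\end{itemize}
\end{theorem}

No condition is imposed on the residual representation, and forms with
complex multiplication are included. For $p=2$ and $p=3$ there is a
single branch of each sign, so the theorem answers both questions
completely. For $p\geq5$ it answers them for the measure as a whole,
but we are not able to say which branch satisfies (ii). In particular,
we do not prove that $\Lb_0\neq0$.

The last section concerns an elliptic curve over $\Q$ with good
reduction at an odd prime $p$ and $a_p=0$. Each branch is then
replaced by the two signed series of Pollack \cite{pollack}, which we
denote by $L_i^{(0)}$ and $L_i^{(1)}$. For a given parity of $i$, we
scale them by a common factor so that they lie in $\Z_p[[T]]$ and
their reductions are not all zero.

\begin{theorem}\label{signed}
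For each parity, there are $i$ of that parity and $s\in\{0,1\}$ such
that $(1+T)^c\,\Lb_i^{(s)}$ is transcendental for every $c\in\Z_p$.
\end{theorem}

\section{Measures of entropy zero}

Here we collect the formal properties of the entropy and obtain
Theorem~\ref{zero}. A measure on a compact open subset of $\Z_p$ is
always extended by zero.

\begin{lemma}\label{limit}
The sequence $p^{-k}\log b_\nu(k)$ is non-increasing, so that
$\ent(\nu)$ is defined. For $c,c'\in\F$ one has
$\ent(c\nu+c'\nu')\leq\ent(\nu)+\ent(\nu')$.
\end{lemma}

\noindent{\bf Proof.} Sorting the indices $t$ by their class modulo
$p$ splits a block of length $p^{k+1}$ and depth $n$ into $p$ blocks
of length $p^k$ and depth $n+1$. Hence $b_\nu(k+1)\leq b_\nu(k)^p$.
The second assertion follows from
$b_{c\nu+c'\nu'}(k)\leq b_\nu(k)\,b_{\nu'}(k)$. \hfill$\Box$

\bigskip

Let $\psi\colon U\to U'$ be a bijection between two balls of $\Z_p$.
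We say that $\psi$ is {\it nearly affine} if there is $v\in\Z$ with
the following property: for all $k\geq0$, $n\geq k+2$ and $a\in U$,
the ball $a+p^n\Z_p$ lies in $U$ and there is $u\in\Z_p^*$ such that
\begin{equation}\label{affine}
\psi(a+p^nt+p^{n+k}\Z_p)=\psi(a)+p^{n+v}ut+p^{n+v+k}\Z_p
\quad\text{for all }t\in\Z_p\,.
\end{equation}
We need three examples. The first is $x\mapsto c+dx$ on $\Z_p$, with
$d\neq0$ and $v=\ord_p d$. The other two are, for $\zeta\in\Delta$,
the map $x\mapsto\zeta\gamma^x$ from $\Z_p$ to $\zeta(1+q\Z_p)$ and
its inverse $\ell$. These multiply all distances by $p^{-v}$, with
$v=\ord_pq$ and $v=-\ord_pq$ respectively, and (\ref{affine}) follows
from the congruences
$$
\gamma^{p^nt}\equiv1+p^nt\log_p\gamma\pmod{p^{2n}q}\,,\qquad
\log_p(1+p^nt/a)\equiv p^nt/a\pmod{p^{2n-1}}\,,
$$
where $\log_p$ is the $p$-adic logarithm.

\begin{lemma}\label{change}
Let $\psi\colon U\to U'$ be nearly affine, and let
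$\nu'=\psi_*(\nu|_U)$. Then $\ent(\nu')\leq\ent(\nu)$.
\end{lemma}

\noindent{\bf Proof.} Consider a block of $\nu'$ of length $p^k$ and
depth $n+v$, with $n\geq k+2$. By (\ref{affine}), the set $U'$ is a
union of cosets of $p^{n+v}\Z_p$, so the block is zero if its base
point is not in $U'$. If the base point is $\psi(a)$, the block is
obtained from the block of $\nu$ at $a$ of depth $n$ by multiplying
the indices by a unit modulo $p^k$.

A block of depth $n'$ depends only on its base point modulo
$p^{n'+k}$, so there are $O(p^{2k})$ blocks of depth less than
$k+2+v$. Altogether,
$b_{\nu'}(k)\leq1+p^kb_\nu(k)+O(p^{2k})$. \hfill$\Box$

\bigskip

We shall use Christol's theorem \cite{christol} in the following form
(see Theorems~6.6.2 and~12.2.5 in \cite{as}). If
$G=\sum c_jT^j\in\F[[T]]$ is algebraic, then the series
$$
G^{(n,a)}=\sum_{j\geq0}c_{a+jp^n}T^j\,,\qquad n\geq0\,,\quad0\leq a<p^n\,,
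$$
form a finite set. The uniformity in $d$ in the next lemma will be
needed in Section~5.

\begin{lemma}\label{algebraic}
Let $G\in\F[[T]]$ be algebraic. The measures with transforms $T^dG$,
for $d\geq0$, have altogether $O(p^{2k})$ blocks of length $p^k$.
\end{lemma}

\noindent{\bf Proof.} Let $V$ be the $\F$-vector space spanned by all
the series $G^{(n,a)}$ and $TG^{(n,a)}$. It is a finite set. Put
$H=T^dG$, fix $n$, and write $d=d'p^n+d''$ with $0\leq d''<p^n$.
Comparing coefficients, we see that $H^{(n,a)}\in T^{d'}V$ for all
$a$.

Let $\nu$ be the measure of $H$. For $0\leq a<p^n$, let $H_{n,a}$ be
the transform of the measure $S\mapsto\nu(a+p^nS)$. Since
$(1+T)^{p^n}=1+T^{p^n}$, we have
$$
H=\sum_{0\leq a<p^n}(1+T)^aH_{n,a}(T^{p^n})
=\sum_{0\leq a<p^n}T^aH^{(n,a)}(T^{p^n})\,.
$$
The $(1+T)^a$ and the $T^a$ are two bases of $\F[[T]]$ over
$\F[[T^{p^n}]]$, related by a matrix with entries in $\F_p$. Therefore
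$H_{n,a}\in T^{d'}V$ as well. Thus, as $d$, $n$ and $a$ vary, the
series $H_{n,a}$ take at most $(p^k+1)|V|$ values modulo $T^{p^k}$.

The class of $H_{n,a}$ modulo $T^{p^k}=(1+T)^{p^k}-1$ determines the
block of $\nu$ at $a$ of depth $n$ and length $p^k$. Every block of
depth $n$ is one of the $p^k$ cyclic shifts of such a block.
\hfill$\Box$

\bigskip

Theorem~\ref{zero} now follows. The series of entropy zero form a
subspace by Lemma~\ref{limit}, and (i) is contained in
Lemma~\ref{algebraic}. The operation in (ii) is the direct image under
$x\mapsto c+dx$. A $\Gamma$-transform of $\nu$ is a linear combination
of the direct images under $\ell$ of the restrictions of $\nu$ to the
balls $\zeta(1+q\Z_p)$. So (ii) and (iii) come from
Lemma~\ref{change}.

\section{Modular symbols with $p$-power denominators}

Throughout this section, $\varphi$ is an admissible symbol of level
$M=Np^e$. We obtain Theorem~\ref{symbols} by counting in two ways the
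vectors $W_k(g\infty)$, where $g$ runs over a congruence subgroup.

Let $\cG$ be the group of matrices in $\SL_2(\Z[1/p])$ whose lower
left entry lies in $N\Z[1/p]$. A matrix is {\it elementary} if it has
the form $\mat1x01$ or $\mat10x1$. We rely on two known facts:
\begin{itemize}
\item[(a)] for every subgroup of finite index in $\SL_2(\Z[1/p])$
there is an integer $B$ such that the products of at most $B$
elementary matrices of that subgroup form a subgroup of finite index.
This is due to Carter, Keller and Paige; see Section~6 of
\cite{morris}, and also \cite{lm};
\item[(b)] every subgroup of finite index in $\SL_2(\Z[1/p])$ contains
the kernel of the reduction modulo some integer prime to $p$
\cite{mennicke,serre}.
\end{itemize}
Hence there are an integer $B$ and a multiple $N'$ of $N$ prime to
$p$, depending only on $N$ and $p$, such that {\it every element of
the principal congruence subgroup $\Gamma(N')$ of $\SL_2(\Z)$ is a
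product of at most $B$ elementary matrices of $\cG$}.

\begin{remark}
The idea of expressing homology classes through symbols with $p$-power
denominators is that of Kim and Sun \cite{kimsun}. What matters below
is that the number of symbols needed is bounded.
\end{remark}

By (\ref{symbol}), the map $\widetilde\varphi(g)=\varphi(g\infty)$ is
a homomorphism $\Gamma_1(M)\to A$, and
$\varphi(gx)=\varphi(x)+\widetilde\varphi(g)$ for all $x$. For
$k\geq e$, set $\Gamma_k=\Gamma(N'p^k)\subseteq\Gamma_1(M)$.

\begin{lemma}\label{noncongruence}
The homomorphism $\widetilde\varphi$ does not vanish on any of the
groups $\Gamma_k$.
\end{lemma}

\noindent{\bf Proof.} Suppose that it vanishes on $\Gamma_k$, so that
$\varphi$ is $\Gamma_k$-invariant. Let $n\geq k$, and let $a$, $a'$ be
integers prime to $p$ and congruent modulo $p^k$. Choose $z\in\Z$ with
$a+zp^n\equiv a'\pmod{N'}$. The primitive vectors $(a+zp^n,p^n)$ and
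$(a',p^n)$ are congruent modulo $N'p^k$, so they define
$\Gamma_k$-equivalent cusps. Thus $\varphi(a/p^n)=\varphi(a'/p^n)$.
Using this with $n+1$ in place of $n$, we get
$$
\sum_{l=0}^{p-1}\varphi\Big(\frac{a+lp^n}{p^{n+1}}\Big)
=p\,\varphi\Big(\frac a{p^{n+1}}\Big)\in p\,\varpi^mA=0\,.
$$
By (O) or (S), it follows that $\varphi$ vanishes at all fractions of
exact denominator $p^n$ with $n\geq k$. For any $n\geq1$, the same
relation expresses the value at a fraction of exact denominator $p^n$
through values at fractions of exact denominator $p^{n+1}$ or
$p^{n+2}$. By descending induction, $\varphi$ vanishes on
$\Z[1/p]\setminus\Z$, which contradicts admissibility. \hfill$\Box$

\bigskip

Write $\delta_{k,j}=\mat1j0{p^k}$, so that the $j$-th coordinate of
$W_k(x)$ is $\varphi(\delta_{k,j}x)$. Conjugation by $\delta_{k,j}$
sends $\Gamma(Qp^k)$ into $\Gamma(Q)$ for every $Q\geq1$, because
$p^k\delta_{k,j}^{-1}$ has integer entries.

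\begin{proposition}\label{many}
For every even $k\geq2$, there are at least $p^{\,p^k-p^{k-1}}$
distinct vectors $W_k(g\infty)$ with $g\in\Gamma(N')$.
\end{proposition}

\noindent{\bf Proof.} The ideals of the finite ring $A$ generated by
the sets $\widetilde\varphi(\Gamma_n)$ decrease with $n$, and they are
non-zero by Lemma~\ref{noncongruence}. So there is $n_0\geq e$ such
that they all equal the same ideal $I\neq0$ for $n\geq n_0$. We
identify $I/\varpi I$ with $\F$.

For $g\in\Gamma_{k+n_0}$ and $0\leq i\leq k$, the coordinates of
$W_i(g\infty)$ are
$$
\varphi(\delta_{i,j}\,g\infty)
=\widetilde\varphi(\delta_{i,j}\,g\,\delta_{i,j}^{-1})\in I\,.
$$
Hence we obtain group homomorphisms
$$
w_i\colon\Gamma_{k+n_0}\longrightarrow\F[X]/(X^{p^i}-1)\,,\qquad
w_i(g)=\sum_{j\bmod p^i}\varphi(\delta_{i,j}\,g\infty)\,X^j\ \bmod\varpi I\,.
$$
The matrix $\tau=\mat1101$ normalizes $\Gamma_{k+n_0}$, and
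$\tau g\tau^{-1}\infty=g\infty+1$. Thus
$w_k(\tau g\tau^{-1})=X^{-1}w_k(g)$, and the image of $w_k$ is an
$\F_p[X]$-module.

By the choice of $n_0$, there is $g\in\Gamma_{k+n_0}$ with
$w_0(g)\neq0$. Put $x=g\infty$. For $i\geq1$, the coefficient of $X^j$
in the reduction of $w_i(g)$ modulo $X^{p^{i-1}}-1$ is the class of
$$
\sum_{l=0}^{p-1}\varphi\Big(\frac{x+j+lp^{i-1}}{p^i}\Big)=
\begin{cases}
\alpha\,\varphi\big((x+j)/p^{i-1}\big)\,,&\text{in case (O);}\\[4pt]
-\varphi\big((x+j)/p^{i-2}\big)\,,&\text{in case (S).}
\end{cases}
$$
So this reduction is non-zero if $w_{i-1}(g)\neq0$ in case (O), and if
$i\geq2$ and $w_{i-2}(g)\neq0$ in case (S). As $k$ is even, induction
shows in both cases that $w_k(g)$ is not divisible by
$X^{p^{k-1}}-1=(X-1)^{p^{k-1}}$.

Therefore $w_k(g)$ is a unit multiple of $(X-1)^t$ in
$\F[X]/(X-1)^{p^k}$, with $t<p^{k-1}$. Its annihilator in $\F_p[X]$ is
generated by $(X-1)^{p^k-t}$, so the image of $w_k$ has at least
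$p^{\,p^k-t}$ elements. Finally, $W_k(g\infty)$ determines $w_k(g)$.
\hfill$\Box$

\bigskip

For the opposite estimate we introduce, for $g\in\cG$, the vector
$$
D_k(g)=W_k(g0)-W_k(g\infty)\,.
$$

\begin{proposition}\label{few}
For every $k\geq e$, the number of distinct vectors $D_k(g)$ with
$g\in\cG$ is at most
$$
C\,p^{3k}\prod_{i=0}^kb_\varphi(i)\,,\qquad\text{where }
C=M^3\,|A|^{p^{e-1}}\,.
$$
\end{proposition}

\noindent{\bf Proof.} The first column of $g$ is proportional to a
primitive integer vector whose second entry is divisible by $N$. So
there is $\sigma\in\Gamma_0(N)$ with $\sigma\infty=g\infty$. The
matrix $\sigma^{-1}g\in\SL_2(\Z[1/p])$ is upper triangular. Hence
$y=\sigma^{-1}g0$ lies in $\Z[1/p]$, and
\begin{equation}\label{edge}
D_k(g)=W_k(\sigma y)-W_k(\sigma\infty)\,.
\end{equation}
By (\ref{symbol}), the right-hand side does not change when $\sigma$
is multiplied on the left by an element of $\Gamma(Mp^k)$. We may
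therefore take $\sigma$ in a fixed set of at most $(Mp^k)^3$
representatives. We fix $\sigma=\mat abcd$ and count the values of
(\ref{edge}) as $y$ runs over $\Z[1/p]$.

For $0\leq j<p^k$, the integer matrix $\delta_{k,j}\sigma$ has
determinant $p^k$ and first column $(a+jc,\,p^kc)$. The greatest
common divisor of these two entries is $p^s$, for some $s=s(j)$
between $0$ and $k$. Thus
$$
\delta_{k,j}\,\sigma=\sigma_j
\begin{pmatrix}p^s&t_j\\0&p^{k-s}\end{pmatrix}\,,
$$
where $t_j\in\Z$ and $\sigma_j\in\SL_2(\Z)$ has lower left entry
$p^{k-s}c$. None of these data depends on $y$.

If $s\leq k-e$, then $\sigma_j\in\Gamma_0(M)$. By (\ref{symbol}), the
$j$-th coordinate of (\ref{edge}) is then a constant multiple of
$$
\varphi\Big(\frac{p^sy+t_j}{p^{k-s}}\Big)\,,
$$
which is a coordinate of $W_{k-s}(p^sy)$. If $s>k-e$, then
$p^{k-e+1}$ divides $a+jc$. This forces $p\nmid c$, so it happens for
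at most $p^{e-1}$ values of $j$.

Hence, apart from at most $p^{e-1}$ coordinates in fixed positions,
the vector (\ref{edge}) is determined by the vectors $W_{k-s}(p^sy)$
for $0\leq s\leq k$. Since $p^sy\in\Z[1/p]$, the bound follows.
\hfill$\Box$

\bigskip

We can now prove Theorem~\ref{symbols}. The coordinates of
$W_{k+1}(x)$ with index congruent to $j_0$ modulo $p$ form the vector
$W_k((x+j_0)/p)$. So $b_\varphi(k+1)\leq b_\varphi(k)^p$, and the
sequence $p^{-k}\log b_\varphi(k)$ is non-increasing. Let $h$ be its
limit. It suffices to bound $h$ from below.

Let $g\in\Gamma(N')$, and write $g=s_1\cdots s_B$ with elementary
matrices $s_i\in\cG$, some of which may be trivial. Put $g_0=1$ and
$g_i=s_1\cdots s_i\in\cG$. If $s_i$ is upper triangular, then
$g_i\infty=g_{i-1}\infty$. Otherwise $g_i0=g_{i-1}0$, and
$$
W_k(g_i\infty)-W_k(g_{i-1}\infty)=D_k(g_{i-1})-D_k(g_i)\,.
$$
As $W_k(\infty)=0$, the vector $W_k(g\infty)$ is a sum of $B$
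differences of elements of $D_k(\cG)$. Propositions~\ref{many}
and~\ref{few} give, for all even $k\geq\max(2,e)$,
$$
(p^k-p^{k-1})\log p\ \leq\
2B\Big(\log C+3k\log p+\sum_{i=0}^k\log b_\varphi(i)\Big)\,.
$$
Divide by $p^k$ and let $k$ grow. The right-hand side tends to
$2Bh\,p/(p-1)$, whence
$$
h\ \geq\ \kappa:=\Big(1-\frac1p\Big)^2\,\frac{\log p}{2B}\,.
$$
This constant depends only on $N$ and $p$, as required.

\section{The ordinary $p$-adic $L$-function}

Let $f$ and the sign be as in Theorem~\ref{main}, and let
$\varepsilon_f$ be the Nebentypus of $f$. We first recall the
construction of $\mu$ (see Chapter~I of \cite{mtt}, and
\cite{shimura}). There is a period $\Omega\in\C^*$ such that the
numbers
$$
\Phi(x,y;Q)=\frac1\Omega\left(\int_x^yf(z)Q(z)\,dz\pm
\int_{-x}^{-y}f(z)Q(-z)\,dz\right)
$$
are algebraic and lie in $\cO$, for all $x,y\in\PP^1(\Q)$ and all
$Q\in\Z[z]$ of degree at most $w-2$. Put
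$\lambda(x)=\Phi(x,\infty;1)$. Then $\lambda(-x)=\pm\lambda(x)$, and
the equality $U_pf=\alpha f$ implies that $\lambda$ satisfies (O).

The function $\lambda$ does not vanish identically on
$\Z[1/p]\setminus\Z$. Indeed, let $\chi$ be a primitive character
modulo $p^n$ whose parity is the chosen sign. The sum
$\sum_a\chi(a)\lambda(a/p^n)$ is a non-zero multiple of
$L(f,\overline\chi,1)$. For large $n$ this value is not zero, by
Rohrlich's theorem \cite{rohrlich84,rohrlich88} when $w=2$, and by the
functional equation and \cite{js} when $w\geq3$. Let $m$ be the least
$\varpi$-adic valuation of $\lambda$ on $\Z[1/p]\setminus\Z$. Up to a
unit, the measure of the Introduction is given by
$$
\mu(a+p^n\Z_p)=\varpi^{-m}\alpha^{-n}\lambda(a/p^n)\,,\qquad
p\nmid a\,,\quad n\geq1\,.
$$

\begin{lemma}\label{admissible}
For $e$ large enough, the reduction $\varphi$ of $\lambda$ modulo
$\varpi^{m+1}$ is an admissible symbol of level $Np^e$.
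\end{lemma}

\noindent{\bf Proof.} Only (\ref{symbol}) remains to be checked.
Choose $e$ such that $Np^e$ is a multiple of the level of $f$ and
$p^e\in\varpi^{m+1}\cO$. For $g=\mat abcd\in\Gamma_0(Np^e)$, a change
of variable gives
$$
\Phi(gx,gy;1)=\varepsilon_f(d)\,\Phi\big(x,y;(cz+d)^{w-2}\big)
\equiv\varepsilon_f(d)\,d^{w-2}\,\Phi(x,y;1)\pmod{p^e}\,.
$$
So (\ref{symbol}) holds with $\varepsilon(d)=\varepsilon_f(d)d^{w-2}$.
\hfill$\Box$

\bigskip

More generally, let $\varphi$ be any admissible symbol which satisfies
(O) and $\varphi(-x)=\pm\varphi(x)$. Identifying $\varpi^mA$ with
$\F$, we attach to it the measure on $\Z_p^*$ given by
$\mu_\varphi(a+p^n\Z_p)=\alpha^{-n}\varphi(a/p^n)$. For
$\zeta\in\Delta$, set
$$
G_\zeta=\int_{\zeta(1+q\Z_p)}(1+T)^{\ell(x)}\,d\mu_\varphi(x)\,,
\qquad\text{and}\qquad
L_{\varphi,i}=\sum_{\zeta\in\Delta/\{\pm1\}}\zeta^i\,G_\zeta\,,
$$
where $(-1)^i$ is the chosen sign. The last sum is well defined
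because $G_{-\zeta}=\pm G_\zeta$. For the symbol of
Lemma~\ref{admissible}, we have $\mu_\varphi=\mub$ and
$L_{\varphi,i}=\Lb_i$.

\begin{proposition}\label{positive}
For every such symbol of level $Np^e$, one has
$\ent(\mu_\varphi)\geq\kappa$, and at least one of the series
$L_{\varphi,i}$ has positive entropy.
\end{proposition}

\noindent{\bf Proof.} The integers $x$ give at most $p^k$ vectors
$W_k(x)$. If $x=a/p^n$ with $p\nmid a$ and $n\geq1$, then $W_k(x)$ is
$\alpha^{n+k}$ times the block of $\mu_\varphi$ at $a$ of depth $n$
and length $p^k$. Thus
$$
b_\varphi(k)\leq p^k+|\F|\,b_{\mu_\varphi}(k)\,,
$$
and Theorem~\ref{symbols} yields $\ent(\mu_\varphi)\geq\kappa$.

The square matrix $(\zeta^i)$ is invertible modulo $p$. This is clear
for $p=2$; for odd $p$ it is, up to scaling its rows by units, the
Vandermonde matrix of the $\zeta^2$, which are distinct modulo $p$. So
if all the $L_{\varphi,i}$ had entropy zero, all the $G_\zeta$ would
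too. But $\mu_\varphi$ is the sum over $\zeta\in\Delta$ of the direct
images of the measures of the $G_\zeta$ under the maps
$x\mapsto\zeta\gamma^x$. Lemmas~\ref{limit} and~\ref{change} would
give $\ent(\mu_\varphi)=0$. \hfill$\Box$

\bigskip

Together with Theorem~\ref{zero}, this proves part (i) of
Theorem~\ref{main}. For part (ii) we need to take the ring $R$ into
account.

\begin{proposition}\label{euler}
There is a branch $i$ such that $P\,\Lb_i$ has positive entropy for
every non-zero $P\in R$.
\end{proposition}

\noindent{\bf Proof.} Assume the contrary. By Theorem~\ref{zero}, the
series of entropy zero form an $R$-module. Taking a product over the
branches, we find a non-zero $P\in R$ such that $P\,\Lb_i$ has entropy
zero for all $i$, and we may replace $P$ by any non-zero multiple.

Let $R_1$ be the subring of $R$ generated over $\F$ by the series
$(1+T)^{\pm\ell(r)}$, where $r$ runs over the positive integers
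congruent to $1$ modulo $q$. The $|\Delta|$-th power of each generator
of $R$ lies in $R_1$. So the domain $R$ is integral over $R_1$, and
$P$ divides a non-zero element of $R_1$. After a further
multiplication by a series $(1+T)^{-\ell(r)}$, we may assume that
$$
P=\sum_rc_r\,(1+T)^{-\ell(r)}\,,
$$
a finite sum over positive integers $r\equiv1\pmod q$.

Lift the $c_r$ to $A$. With $\varphi$ as in Lemma~\ref{admissible},
put
$$
\varphi'(x)=\sum_rc_r\,\varphi(rx)\,.
$$
For $g=\mat abcd$ we have $r\cdot gx=g_r(rx)$, where
$g_r=\mat a{rb}{c/r}d$. Hence $\varphi'$ is a symbol of level
$Np^e\prod r$. It has the same parity as $\varphi$, and it satisfies
(O) because each $r$ is prime to $p$. Its values on
$\Z[1/p]\setminus\Z$ lie in $\varpi^mA$, and the attached measure is
$S\mapsto\sum c_r\,\mub(rS)$. As $\omega(r)=1$, this gives
$L_{\varphi',i}=P\,\Lb_i$.

The series $\Lb_i$ are not all zero, since $\mub\neq0$ and the matrix
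$(\zeta^i)$ is invertible. Hence the $P\,\Lb_i$ are not all zero, and
$\varphi'$ is admissible. Proposition~\ref{positive}, applied to
$\varphi'$, contradicts the choice of $P$. \hfill$\Box$

\bigskip

By Theorem~\ref{zero}, a series of positive entropy keeps this
property when multiplied by $(1+T)^c$, and it is neither algebraic nor
a $\Gamma$-transform of an algebraic series. All the assertions of
Theorem~\ref{main} are thus established.

\bigskip

Three questions are left open by the argument. The first one concerns
the individual branches.

\begin{question}
For $p\geq5$, does every non-zero $\Lb_i$ have positive entropy?
\end{question}

For an elliptic curve one has $\kappa\leq\ent(\mub)\leq\log p$. The
upper bound is attained exactly when every vector over $\F_p$ of
$p$-power length occurs as a block.

\begin{question}
Is $\ent(\mub)=\log p$ for every elliptic curve with good ordinary
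reduction at $p$?
\end{question}

The last one asks for more than the analogue of the theorem of
Angl\`es.

\begin{question}
Is some $\Lb_i$ transcendental over the field generated by all the
series $(1+T)^c$ with $c\in\Z_p$?
\end{question}

\section{Signed $L$-functions at supersingular primes}

Now let $p$ be odd, and let $f$ be the newform of an elliptic curve
over $\Q$ of conductor $N$, with $p\nmid N$ and $a_p=0$. We take
$\cO=\Z_p$, fix a sign, and define $\lambda$ and $m$ as in Section~4,
again by means of Rohrlich's theorem. The equality $T_pf=0$ says that
$\lambda$ satisfies (S). Hence the reduction $\varphi$ of $\lambda$
modulo $p^{m+1}$ is an admissible symbol of level $Np$.

To fix the normalization, we recall how Pollack's series arise from
the Mazur--Tate elements (cf.\ Section~6 of \cite{pollack}). Set
$\omega_r=(1+T)^{p^r}-1$ and $\xi_r=\omega_r/\omega_{r-1}$. For
$r\geq0$, let
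$$
\theta_{i,r}=\frac1{2p^m}\sum_{a\in(\Z/p^{r+1}\Z)^*}
\omega(a)^i\,\lambda\Big(\frac a{p^{r+1}}\Big)(1+T)^{\ell(a)}
\in\Z_p[[T]]/(\omega_r)\,,
$$
and let $\eta_r$ be the product of the $\xi_j$ with $1\leq j<r$ and
$j\not\equiv r\pmod2$.

The relation (S) gives
$\theta_{i,r+2}\equiv-\xi_{r+1}\theta_{i,r}\pmod{\omega_{r+1}}$. By
induction on $r$, we can write $\theta_{i,r}=\eta_rH_r$, with
$H_r\in\Z_p[[T]]$ and $H_{r+2}\equiv-H_r$ modulo
$\omega_{r+1}/\eta_{r+2}$. These moduli tend to zero. So there are
$L_i^{(0)},L_i^{(1)}\in\Z_p[[T]]$ such that
\begin{equation}\label{mt}
\theta_{i,r}\equiv(-1)^{\lfloor r/2\rfloor}\,\eta_r\,L_i^{(s)}
\pmod{\omega_r}\,,\qquad\text{where }s\equiv r\pmod2\,.
\end{equation}
Their reductions are not all zero, by the definition of $m$. They are
the series of Theorem~\ref{signed}.

\begin{proposition}\label{polynomial}
Suppose that, for every $i$ of the chosen parity and every $s$, there
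is $c\in\Z_p$ such that $(1+T)^c\,\Lb_i^{(s)}$ is algebraic. Then
$\log b_\varphi(k)=O(k)$.
\end{proposition}

\noindent{\bf Proof.} Multiplication by $(1+T)^c$ translates a
measure, so it does not change the set of its blocks. By
Lemma~\ref{algebraic}, the measures with transforms $T^d\Lb_i^{(s)}$,
for all $d$, $i$ and $s$, have altogether $O(p^{2k})$ blocks of length
$p^k$. Let $\mathcal S$ be the set of measures with transform
$$
\sum_ic_i\,T^d\,\Lb_i^{(s)}\,,\qquad c_i\in\F_p\,,\quad d\geq0\,,
\quad s\in\{0,1\}\,.
$$
Since there are only $(p-1)/2$ indices $i$, the measures in
$\mathcal S$ have altogether $p^{O(k)}$ blocks of length $p^k$.

The $x\in\Z[1/p]$ with denominator at most $p^{k+1}$ give $O(p^{2k})$
vectors $W_k(x)$. So let $x=a/p^n$, with $p\nmid a$ and $n\geq k+2$,
and put $r=n+k-1$. Modulo $p$, the polynomial $\eta_r$ is a power of
$T$. Inverting the matrix $(\zeta^i)$ in (\ref{mt}), we find a measure
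$\nu\in\mathcal S$ such that
$$
p^{-m}\lambda\Big(\frac y{p^{r+1}}\Big)\equiv\nu\big(\ell(y)+p^r\Z_p\big)\pmod p
$$
for all integers $y\equiv a\pmod p$. Take $y=a+jp^n$. By
(\ref{affine}), applied to $\ell$ with $v=-1$, there is a unit $u$
independent of $j$ such that
$$
\ell(y)\equiv\ell(a)+p^{n-1}uj\pmod{p^r}\,.
$$
Thus $W_k(x)$ is obtained from a block of $\nu$ of length $p^k$ by
multiplying the indices by a unit modulo $p^k$. It follows that
$b_\varphi(k)=p^{O(k)}$. \hfill$\Box$

\bigskip

The conclusion of Proposition~\ref{polynomial} is incompatible with
Theorem~\ref{symbols}. Its hypothesis therefore fails, and this is the
assertion of Theorem~\ref{signed}.

\bigskip

Example: let $p=3$ and $\gamma=4$, so that $\ell(2)=1/2$, and take the
plus sign. The only branch is $i=0$. The curve $y^2=x^3+x^2+x+1$ has
conductor $128$ and $a_3=-2$. The exponent $\ell(128)=7/2$ in
(\ref{fe}) is rational, so the functional equation does not prevent
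$\Lb_0$ from being algebraic. Theorem~\ref{main} shows that $\Lb_0$ is
transcendental, and remains so when any finite number of Euler factors
away from $3$ is removed. The curve $y^2=x^3-x$ has con{d}uctor $32$,
complex multiplication by $\Z[\sqrt{-1}\,]$, and $a_3=0$. By
Theorem~\ref{signed}, at least one of its two signed $3$-adic
$L$-functions has transcendental reduction, whatever power of $1+T$ it
is multiplied by.

\end{document}
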